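\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Logmodularity and positive extensions]{Logmodularity and positive
extensions of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Labuschagne proved that a completely contractive homomorphism of a
logrigged operator algebra, and in particular of a logmodular one, has a unique
completely positive extension. We ask whether the word `completely' can be
removed. In the first part we show that it can for logmodular algebras. The
positive extension of a contractive homomorphism, whose existence is due to
Dritschel, Jury and McCullough, is unique, and is stable under perturbation. We
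also find the optimal modulus of continuity in the original theorem. In the
second part we show that the word cannot be removed for logrigged algebras. We
construct a logrigged uniform algebra which has, for every $k$, a
$k$-contractive homomorphism that is not completely bounded. In particular,
logrigged algebras need not be logmodular.
\end{abstract}

\maketitle

\section{Introduction.}

This paper is about extending Hilbert space representations of an operator
algebra to a $C^*$-algebra containing it. Throughout, $A$ is a closed unital
subalgebra of a unital $C^*$-algebra $B$, and homomorphisms are unital. A
{\em representing map} for a homomorphism $\rho : A \to B(H)$ is a positive
linear map $\Phi : B \to B(H)$ which extends $\rho$. For a character of a
function algebra this is just a representing measure.

Three conditions on $A$ will concern us. It is {\em Dirichlet} if $A + A^*$ is
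dense in $B$. It is {\em logmodular} if the elements $a^*a$, with $a$ invertible
in $A$, are dense among the strictly positive elements of $B$. It is
{\em logrigged} if for each strictly positive $w \in B$ and each $\epsilon > 0$
there are $n \in \mathbb N$ and $a_1, \dots, a_n, b_1, \dots, b_n \in A$ with
$$\sum_i b_i a_i = 1, \qquad \Big\| \sum_i a_i^* a_i - w \Big\| < \epsilon,
\qquad \Big\| \sum_i b_i b_i^* - w^{-1} \Big\| < \epsilon$$
(see \cite{BJ,BL}). Logmodularity is the case $n = 1$. Hoffman \cite{Ho} showed
that a character of a logmodular function algebra has only one representing
measure, and Blecher and Labuschagne found the following noncommutative form of
his result.

\begin{theorem}[{\cite[Theorem 4.4]{BL}}] \label{bl}
If $A$ is Dirichlet or logrigged in $B$, then each completely contractive
homomorphism $A \to B(H)$ has exactly one completely positive representing map.
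\end{theorem}

Matrix norms enter here twice, once in the hypothesis and once in the class of
maps within which uniqueness is asserted. A homomorphism with a representing map
is necessarily contractive, so the most that one could ask for is this:
\begin{itemize}
\item[$(*)$] {\em each contractive homomorphism $A \to B(H)$ has exactly one
representing map.}
\end{itemize}
For Dirichlet algebras $(*)$ is immediate from Arveson's observation \cite{Arv}
that a unital contraction on $A$ has a unique positive extension to $A + A^*$.
We show that $(*)$ is true for all logmodular algebras, and that it is false for
logrigged algebras, even commutative ones.

Let us recall what was known in the logmodular case. Foia\c{s} and Suciu
\cite{FS} proved that a homomorphism of a logmodular function algebra is
completely contractive once it is contractive on rows and columns of length two.
Under the same assumption, but for general $B$, Paulsen and Raghupathi
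\cite[Theorem 4.6]{PR} obtained a representing map with
\begin{equation} \label{schwarz}
\rho(a)^*\rho(a) \le \Phi(a^*a), \qquad \rho(a)\rho(a)^* \le \Phi(aa^*)
\qquad (a \in A),
\end{equation}
and showed that no other representing map satisfies \eqref{schwarz}. Very
recently Dritschel, Jury and McCullough \cite{DJM} proved the existence half of
$(*)$. This settles the commutative case, where positive maps are completely
positive. They point out that for general $B$ they do not obtain uniqueness. The
difficulty is that the uniqueness proofs in \cite{BL,PR} rest on
\eqref{schwarz}, which is not known for an arbitrary representing map. (It is
checked in the last section of \cite{BL} for certain homomorphisms onto
$A \cap A^*$.)

In Part I we prove uniqueness without \eqref{schwarz}, and in a quantitative
form. If $A$ is logmodular and $\Phi$ represents $\rho$, then by Theorem
\ref{main}
$$\| \Phi - \Psi \| \le 60 \, \| \rho - \Psi|_A \|^{1/2}$$
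for {\em every} unital positive map $\Psi : B \to B(H)$. We then sharpen Theorem
\ref{bl} for logrigged algebras. If two completely contractive homomorphisms are
at distance $\delta$ in the completely bounded norm, then their completely
positive representing maps are at distance $O(\delta \log (1/\delta))$ in norm
(Theorem \ref{cont}). This order is best possible, already for two dimensional
representations of the disk algebra.

In Part II we construct a logrigged uniform algebra with the following property.
For every $k$ it has a $k$-contractive homomorphism which is not completely
bounded, and which therefore has no representing map (Theorem \ref{ex}). Thus no
finite number of matrix levels suffices in Theorem \ref{bl}. The example also
shows that logrigged algebras need not be logmodular, a point left open in
\cite[Section 4]{BL}.

We do not decide whether contractive homomorphisms of noncommutative logmodular
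algebras are completely contractive. This question from \cite{PR} is discussed
briefly at the end.

\vspace{3 mm}

A few words on notation. We write $A^{-1}$ for the group of invertible elements
of $A$, and $B_{sa}$ for the selfadjoint part of $B$. A map is
{\em $k$-contractive} if it is contractive when applied entrywise to
$k \times k$ matrices. If $A$ is a uniform algebra, then $\mathfrak M(A)$ is its
space of characters, and we regard elements of $A$ as functions on
$\mathfrak M(A)$. The Euclidean norm of $a \in \mathbb C^n$ is $|a|$, and
$b \cdot a = \sum_i b_i a_i$.

We use freely the following facts, for which see \cite{P}. A unital linear map
between $C^*$-algebras is positive if and only if it is contractive, and a
positive map on a commutative $C^*$-algebra is completely positive. For an
element $x$ of a unital $C^*$-algebra put
$$\Lambda(x) = x^*x + xx^* - 2 .$$
A unital positive map $\Psi$ satisfies Kadison's inequality
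$\Psi(h)^2 \le \Psi(h^2)$ for selfadjoint $h$ \cite{Ka}. Applying this to the
real and imaginary parts of $x$, and adding, gives
\begin{equation} \label{kad}
\Lambda(\Psi(x)) \le \Psi(\Lambda(x)) .
\end{equation}

\vspace{5 mm}
\begin{center}
{\Large Part I. Uniqueness of representing maps.}
\end{center}

\section{Contractive homomorphisms of logmodular algebras.}

Inequality \eqref{kad} cannot separate $a^*a$ from $aa^*$. It will tell us the
value of a representing map on their sum, to second order, when $a$ is nearly
unitary. To recover a single summand we use three elements of $A^{-1}$ whose
left and right moduli are arranged like the vertices of a triangle.

Put $\kappa(s) = s + s^{-1} - 2 = (s-1)^2/s$ for $s > 0$. For invertible $x$,
the elements $x^*x$ and $xx^*$ have the same spectrum, and
\begin{equation} \label{inv}
\Lambda(x) + \Lambda(x^{-1}) = \kappa(x^*x) + \kappa(xx^*) \ge 0 .
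\end{equation}
In the next two results $\rho : A \to B(H)$ is a contractive homomorphism,
$\Psi : B \to B(H)$ is a unital positive map, and
$\delta = \| \rho - \Psi|_A \|$.

\begin{lemma} \label{sum}
For $a \in A^{-1}$ we have
$$\| \Psi(\Lambda(a)) - \Lambda(\rho(a)) \| \le 2 \| \kappa(a^*a) \|
+ 4 \delta \max \{ \|a\|^2, \|a^{-1}\|^2 \} .$$
\end{lemma}

\begin{proof}
Let $e(a) = \Psi(\Lambda(a)) - \Lambda(\rho(a))$. Since
$\| \Lambda(\Psi(a)) - \Lambda(\rho(a)) \| \le 4 \delta \|a\|^2$, inequality
\eqref{kad} gives $e(a) \ge -4\delta \|a\|^2$. In the same way
$e(a^{-1}) \ge -4 \delta \|a^{-1}\|^2$. Now $\rho(a^{-1}) = \rho(a)^{-1}$, so
using \eqref{inv} first for $\rho(a)$ and then for $a$ we get
$$e(a) + e(a^{-1}) \le \Psi\big(\Lambda(a) + \Lambda(a^{-1})\big)
\le 2 \| \kappa(a^*a) \| .$$
Hence $-4\delta\|a\|^2 \le e(a) \le 2\|\kappa(a^*a)\| + 4\delta\|a^{-1}\|^2$.
\end{proof}

\begin{proposition} \label{tri}
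Let $A$ be logmodular, let $h \in B_{sa}$ with $\|h\| \le 1$, and let
$0 < t \le \frac12$. Choose $a_n \in A^{-1}$, and then $d_n \in A^{-1}$, so that
$$\| a_n^* a_n - (1 + th) \| \to 0 \quad \mbox{and} \quad
\| d_n^* d_n - a_n a_n^* \| \to 0 .$$
Put $\Gamma_n = \Lambda(\rho(a_n)) - \Lambda(\rho(d_n))
+ \frac12 \Lambda(\rho(d_n a_n))$. Then
$$\limsup_n \| 2t \Psi(h) - \Gamma_n \| \le 18 t^2 + 24 \delta .$$
\end{proposition}

\begin{proof}
We drop the index $n$, and write $x \approx y$ when $\|x - y\| \to 0$. Let
$$w_0 = a^*a, \qquad w_1 = aa^* \approx d^*d, \qquad w_2 = dd^*, \qquad c = da .$$
The spectra of $w_0, w_1, w_2$ lie in $[1 - t - o(1), 1 + t + o(1)]$. Also
$$c^*c \approx a^*(aa^*)a = w_0^2, \qquad cc^* \approx d(d^*d)d^* = w_2^2 .$$
Therefore
\begin{align*}
\Lambda(a) - \Lambda(d) + \tfrac12 \Lambda(c)
&\approx w_0 - w_2 + \tfrac12 (w_0^2 + w_2^2 - 2) \\
&= 2(w_0 - 1) + \tfrac12 (w_0 - 1)^2 + \tfrac12 (w_2 - 1)^2 ,
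\end{align*}
which is within $t^2 + o(1)$ of $2th$.

If $|s - 1| \le t$, then $\kappa(s) \le 2t^2$,
$\kappa(s^2) = (s - s^{-1})^2 \le 9t^2$, and $\max\{s, s^{-1}\} \le 2$. So up to
$o(1)$, the bound in Lemma \ref{sum} is at most $4t^2 + 8\delta$ for each of $a$
and $d$, and at most $18t^2 + 16\delta$ for $c$. The total error is thus at most
$t^2 + 2(4t^2 + 8\delta) + \frac12(18t^2 + 16\delta) + o(1)$.
\end{proof}

The existence assertion in the next theorem is \cite[Theorem 1.1]{DJM}, and the
map $Q$ in its proof is taken from that paper. We include a short argument
because the last assertion depends on it. It replaces the finite dimensional
smoothing of \cite{DJM} by an invariant mean, a device familiar from the
linearization of Lipschitz maps (see \cite[Chapter 7]{BeL}).

\begin{theorem} \label{main}
Let $A$ be a logmodular subalgebra of $B$, and let $\rho : A \to B(H)$ be a
contractive homomorphism. Then $\rho$ has exactly one representing map $\Phi$.
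Furthermore,
\begin{itemize}
\item[(1)] $\| \Phi - \Psi \| \le 60 \, \| \rho - \Psi|_A \|^{1/2}$ for every
unital positive map $\Psi : B \to B(H)$,
\item[(2)] $\Phi(B)$ lies in the $C^*$-algebra generated by $\rho(A)$,
\item[(3)] if $\rho$ is isometric, then $\Phi$ is an order embedding.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose first that $\Phi$ is some representing map. The operators $\Gamma_n$ in
Proposition \ref{tri} do not involve $\Psi$. So applying that result to both
$\Phi$ and $\Psi$, we obtain
$$\| \Phi(h) - \Psi(h) \| \le 18 t + 12 \delta / t
\qquad (0 < t \le \tfrac12)$$
for each selfadjoint contraction $h$. If $\delta = 0$ we let $t \to 0$, which
proves uniqueness. If $0 < \delta \le \frac14$ we take $t = \delta^{1/2}$ and get
the bound $30 \delta^{1/2}$, and (1) follows on passing to real and imaginary
parts. If $\delta > \frac14$ then (1) is trivial. The proposition also shows that
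$\Phi(h)$ is within $9t$ of $C^*(\rho(A))$ for all small $t$, which gives (2).

We turn to existence. If $a, c \in A^{-1}$ and $a^*a \le \lambda c^*c$, then
$\|ac^{-1}\|^2 \le \lambda$, so that
$\rho(a)^*\rho(a) \le \lambda \rho(c)^*\rho(c)$. It follows that
$Q(a^*a) = \rho(a)^*\rho(a)$ is well defined, and that $Q$ extends by continuity
to all strictly positive elements of $B$. The extension satisfies $Q(1) = 1$ and
\begin{equation} \label{Q}
w \le \lambda v \; \Rightarrow \; Q(w) \le \lambda Q(v), \qquad
Q(c^* w c) = \rho(c)^* Q(w) \rho(c) \quad (c \in A^{-1}).
\end{equation}
Let $M$ be the bidual of $B(H)$. For $x \in B_{sa}$ let $D(x) \in M$ be the weak*
limit of the bounded sequence $n (Q(1 + x/n) - 1)$ along a fixed free
ultrafilter. Then $D$ is increasing. If $f \in A$ and $c = 1 + f/n$, then
$c^*(1 + x/n)c = 1 + (x + f + f^*)/n + O(n^{-2})$. So \eqref{Q} gives
\begin{equation} \label{D}
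D(x + f + f^*) = D(x) + \rho(f) + \rho(f)^* .
\end{equation}
Taking $f$ to be a scalar, we deduce that $\|D(x+h) - D(x)\| \le \|h\|$.

Let $m$ be an invariant mean on the discrete abelian group $B_{sa}$. Define
$$\Phi(h) = m\big( x \mapsto D(x+h) - D(x) \big) \in M \qquad (h \in B_{sa}),$$
the mean being taken in the weak* sense. Invariance makes $\Phi$ additive, and
$\|\Phi(h)\| \le \|h\|$, so $\Phi$ is real linear. It is positive, and by
\eqref{D} its complexification extends $\rho$. Representing $M$ on a Hilbert
space and using (2), we see that $\Phi$ takes its values in $B(H)$. By
uniqueness, $\Phi$ does not depend on $m$.

Finally let $\rho$ be isometric, so that $\|Q(w)\| = \|w\|$ for all $w$. Take
$h \ge 0$ with $\|h\| = 1$, and a state $\omega$ of $B(H)$ with
$\omega(Q(1+h)) = 2$. For $0 \le s \le 1$ we have
$\frac{1+s}{2}(1+h) \le 1 + sh \le 1 + s$, and so $\omega(Q(1+sh)) = 1+s$. Hence
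$\omega(D(jh)) = j$ for $j \in \mathbb N$. For fixed $x \in B_{sa}$ the sequence
$\omega(D(x + jh)) - j$ is therefore bounded. So if $\mathrm{LIM}$ is a Banach
limit, then
$$\mathrm{LIM}_j \; \omega\big( D(x + jh + h) - D(x + jh) \big) = 1 .$$
Now $F \mapsto m(x \mapsto \mathrm{LIM}_j F(x + jh))$ is again an invariant mean,
and computing $\Phi$ with it we find that $\omega(\Phi(h)) = 1$. Thus $\Phi$
preserves the norms of positive elements. If $x \in B_{sa}$ is a contraction and
$\Phi(x) \ge 0$, then $\|1 - x\| = \|1 - \Phi(x)\| \le 1$, so that $x \ge 0$.
\end{proof}

\begin{corollary} \label{auto}
Let $A$ be logmodular in $B$. A positive map $B \to B(H)$ whose restriction to
$A$ is a completely contractive homomorphism is completely positive. In
particular, a unital $*$-representation of $B$ is the only contractive linear
extension of its restriction to $A$.
\end{corollary}

\begin{proof}
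By Arveson's extension theorem \cite{Arv} the restriction has a completely
positive representing map, and by Theorem \ref{main} it has no other.
\end{proof}

{\bf Remark:} Lemma \ref{sum} and Proposition \ref{tri} use the multiplicativity
of $\rho$ only through the identity $\rho(a^{-1}) = \rho(a)^{-1}$. Unital Jordan
homomorphisms satisfy this identity too. So they have at most one positive
extension to $B$, and (1) and (2) hold for it when it exists.

\section{Continuity of representing maps.}

When both maps are completely positive and multiplicative on $A$, the square
root in Theorem \ref{main} can be improved, and it is enough for $A$ to be
logrigged. We use a version of the classical formula which inverts a positive
Toeplitz operator by means of an outer factor of its symbol.

\begin{theorem} \label{cont}
Let $A$ be logrigged in $B$. Let $\Phi, \Psi : B \to B(H)$ be completely positive
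representing maps for homomorphisms $\rho, \sigma$, and put
$\delta = \|\rho - \sigma\|_{cb}$. Then
$$\| \Phi - \Psi \| \le 20 \, \delta \log_2 (4/\delta) ,$$
where the right side means $0$ if $\delta = 0$. If $A$ is logmodular, the same
holds with $\delta = \|\rho - \sigma\|$.
\end{theorem}

\begin{proof}
By Stinespring's theorem $\Phi = P_H \pi(\cdot)|_H$, for a unital
$*$-representation $\pi$ of $B$ on a space containing $H$. Let $L$ be the closed
span of $\pi(A)H$, and put $T_x = P_L \pi(x)|_L$ for $x \in B$. We use the same
notation for rows and columns. For $a \in A$ we have $T_{xa} = T_x T_a$. Since
$\rho$ is multiplicative, we also have $P_H T_a = \rho(a) P_H$ on $L$. For
strictly positive $w \in B$ define $F_\Phi(w) = P_H T_w^{-1}|_H$, and define
$F_\Psi$ from $\Psi$ in the same way.

Given $\lambda > 1$, choose a column $a$ and a row $b$ over $A$ with
$$ba = 1, \qquad a^*a \le \lambda w, \qquad bb^* \le \lambda w^{-1} .$$
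Put $U = T_w^{1/2} T_b$ and $V = T_a T_w^{-1/2}$. Then
$U^*U = T_{b^*wb} \le \lambda$, and $V^*V \le \lambda$, and $UV = 1$. Hence
$\lambda^{-1} \le UU^* \le \lambda$, or equivalently
$\lambda^{-1} T_w^{-1} \le T_b T_b^* \le \lambda T_w^{-1}$. Compressing to $H$
gives
$$\lambda^{-1} F_\Phi(w) \le \rho(b)\rho(b)^* \le \lambda F_\Phi(w) .$$
The same holds for $\Psi$ and $\sigma$, with the same row $b$. Also
$\| \rho(b)\rho(b)^* - \sigma(b)\sigma(b)^* \| \le 2\delta \|b\|^2$. If $A$ is
logmodular then $b$ may be taken to have one entry, and only
$\|\rho - \sigma\|$ is needed here. Letting $\lambda \to 1$ we obtain
\begin{equation} \label{close}
\| F_\Phi(w) - F_\Psi(w) \| \le 2 \delta \|w^{-1}\| .
\end{equation}

Let $h \in B_{sa}$ with $\|h\| \le 1$. The Neumann series shows that
$$F_\Phi(1 + th) - F_\Psi(1 + th) = \sum_{j \ge 1} c_j t^j \qquad (-1 < t < 1),$$
where $\|c_j\| \le 2$ and $c_1 = \Psi(h) - \Phi(h)$. By \eqref{close}, the
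polynomial $\sum_{j \le n} c_j t^j$ has norm at most $4\delta + 2^{1-n}$ on
$[-\frac12, \frac12]$. Bernstein's inequality says that
$|p'(0)| \le n \max_{[-1,1]} |p|$ for a polynomial $p$ of degree at most $n$.
Applying it to matrix coefficients, we get
$$\|c_1\| \le 2n (4\delta + 2^{1-n}) \qquad (n \ge 1).$$
If $\delta = 0$ let $n \to \infty$. Otherwise let $n$ be the integer part of
$\log_2(4/\delta)$. Then $n \ge 1$ and $2^{1-n} \le \delta$, so
$\|c_1\| \le 10 \, \delta \log_2(4/\delta)$. Passing to real and imaginary parts
completes the proof.
\end{proof}

If $B$ is commutative, then the map in Theorem \ref{main} is completely positive.
So for a logmodular function algebra, such as $H^\infty(\mathbb D)$, the estimate
applies to any two contractive homomorphisms, with $\delta = \|\rho - \sigma\|$.
The logarithm is needed even then.

\begin{proposition} \label{sharp}
For $0 < \epsilon < \frac12$ there are completely contractive homomorphisms
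$\rho, \sigma$ from the disk algebra into $M_2$, with
$\epsilon \le \|\rho - \sigma\| \le \|\rho - \sigma\|_{cb} \le 2\epsilon$, whose
representing maps on $C(\mathbb T)$ satisfy
$\|\Phi - \Psi\| \ge \frac{\epsilon}{\pi} \log \frac{1}{2\epsilon}$.
\end{proposition}

\begin{proof}
Put $r = 1 - \epsilon$, and let $\rho$ and $\sigma$ be evaluation at the
contractions
$$\left[ \begin{array}{cc} r & 0 \\ 0 & -r \end{array} \right]
\quad \mbox{and} \quad
\left[ \begin{array}{cc} r & \epsilon \\ 0 & -r \end{array} \right] .$$
These homomorphisms are completely contractive by Sz.-Nagy's dilation theorem.
The matrix $\sigma(f) - \rho(f)$ has $(1,2)$ entry
$\epsilon (f(r) - f(-r))/2r$, and its other entries vanish. This gives the bounds
on $\rho - \sigma$. Now take $f(z) = \frac{i}{\pi} \log \frac{1 + rz}{1 - rz}$
and $h = f + \bar f$, so that $\|h\| \le 1$. The $(1,2)$ entry of
$\Psi(h) - \Phi(h)$ has modulus
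$\frac{\epsilon}{\pi r} \log \frac{1 + r^2}{1 - r^2}
\ge \frac{\epsilon}{\pi} \log \frac{1}{2\epsilon}$.
\end{proof}

\vspace{5 mm}
\begin{center}
{\Large Part II. A logrigged algebra which is not logmodular.}
\end{center}

\section{Extensions of function algebras.}

We will force a uniform algebra to be logrigged by adjoining the required rows
and columns one pair at a time. The general scheme, an inverse limit of
extensions each carrying an averaging projection, is that of Cole \cite{Cole}.
The point here is that the rows and columns may be as long as we please. Their
entries will be the coordinates on a sphere of large dimension, and by
concentration of measure (see \cite{Led}) no single function in the extended
algebra will be able to vary much over that sphere.

For $n \ge 2$ and $\epsilon > 0$ put
$$\Omega = \Omega(n,\epsilon) = \{ (\alpha, \beta) \in \mathbb C^n \times
\mathbb C^n : \beta \cdot \alpha = 1, \; |\alpha| \le e^\epsilon, \;
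|\beta| \le e^\epsilon \} .$$
Let $S$ be the unit sphere of $\mathbb C^n$, with its rotation invariant
probability measure $\mu$. Note that $(z, \bar z) \in \Omega$ for $z \in S$.

Let $A$ be a uniform algebra on a compact metrizable space $X$, and let
$h \in C(X)$ be real. The {\em extension of $(X,A)$ with data $(h,n,\epsilon)$}
consists of the space
$$X' = \{ (x,a,b) \in X \times \mathbb C^n \times \mathbb C^n :
(e^{-h(x)} a, \, e^{h(x)} b) \in \Omega \}$$
and the uniform algebra $A'$ on $X'$ generated by $A$ and the coordinates
$a_i, b_i$. Here we identify $C(X)$ with a subalgebra of $C(X')$ by means of the
surjection $X' \to X$. Since $|a| |b| \ge b \cdot a = 1$, we have on $X'$
\begin{equation} \label{mod}
e^{-\epsilon} \le e^{-h} |a| \le e^\epsilon, \qquad
e^{-\epsilon} \le e^{h} |b| \le e^\epsilon .
\end{equation}
The unitary group $U(n)$ acts on $X'$ by $(x,a,b) \mapsto (x, ua, \bar u b)$. Let
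$E : C(X') \to C(X')$ be the unital positive map obtained by averaging over this
action.

Let $Y$ be the set of pairs $(\chi, r) \in \mathfrak M(A) \times \mathbb R$ such
that
\begin{equation} \label{Y}
|\chi(f)| \, e^{jr} \le \| f e^{jh} \| \qquad (f \in A, \; j \in \mathbb Z).
\end{equation}
Taking $f = 1$ shows that $|r| \le \|h\|$, so $Y$ is compact. By Bishop's theorem
(see \cite[Section II.2]{Gam}), each character $\chi$ has a Jensen measure. This
is a probability measure $m$ on $X$ with $\log |\chi(f)| \le \int \log |f| \, dm$
for all $f \in A$. Then $(\chi, \int h \, dm) \in Y$. Thus $Y$ projects onto
$\mathfrak M(A)$.

\begin{lemma} \label{ext}
For $(\chi, r) \in Y$ and $(\alpha, \beta) \in \Omega$ there is a unique
character $[\chi, r, \alpha, \beta]$ of $A'$ which extends $\chi$ and sends
$(a,b)$ to $(e^r \alpha, e^{-r} \beta)$. It depends continuously on its four
arguments. Moreover $E$ maps $A'$ into $A$, and
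\begin{equation} \label{mean}
\int_S F([\chi, r, z, \bar z]) \, d\mu(z) = \chi(EF)
\qquad (F \in A', \; (\chi, r) \in Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a polynomial of degree $N$ in $a$ and $b$, with coefficients in $A$.
Write
$$F(x, \zeta\alpha, \zeta^{-1}\beta) = \sum_{|j| \le N} f_j(x) \zeta^j ,
\qquad f_j \in A .$$
The proposed value of the character at $F$ is
$\theta(F) = \sum_j \chi(f_j) e^{jr}$, and $\theta$ is multiplicative on formal
polynomials. If $|\zeta| = e^{h(x)}$, then
$(x, \zeta\alpha, \zeta^{-1}\beta) \in X'$. So Cauchy's estimates give
$\|f_j e^{jh}\| \le \|F\|$, and $|\theta(F)| \le (2N+1)\|F\|$ by \eqref{Y}.
Applying this to $F^l$, taking $l$th roots, and letting $l \to \infty$, we get
$|\theta(F)| \le \|F\|$. Hence $\theta$ defines a character of $A'$. Uniqueness
and continuity follow from the density of the polynomials.

Next let $p(a,b)$ be a polynomial with scalar coefficients, and let $\tilde p$ be
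its average over $U(n)$. Then $\tilde p(z, \bar z)$ is a radial polynomial on
$\mathbb R^{2n}$, so it equals $q(|z|^2)$ for a polynomial $q$. A polynomial in
$(a,b)$ is determined by its values at the points $(z, \bar z)$, so
$\tilde p(a,b) = q(b \cdot a)$. Thus $E(fp) = q(1) f$ for $f \in A$, and
$\int_S p(e^r z, e^{-r} \bar z) \, d\mu(z) = q(1)$. The last assertions follow by
linearity and density.
\end{proof}

For $U, V \in M_k$ with strictly positive real parts, let $\Theta(U,V)$ be the
least $\lambda \ge 1$ such that
$$\| (\re U)^{-1/2} (V - U) (\re U)^{-1/2} \| \le \lambda - 1
\quad \mbox{and} \quad \re U \le \lambda \re V .$$
This is a continuous function of $(U,V)$, and
\begin{equation} \label{sub}
\Theta(U,W) \le \Theta(U,V) \, \Theta(V,W) .
\end{equation}
Indeed, call the factors on the right $\lambda_1$ and $\lambda_2$. Clearly
$\re U \le \lambda_1 \lambda_2 \re W$. Also $\re V \le \lambda_1 \re U$, so that
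$(\re U)^{-1/2} (W - U) (\re U)^{-1/2}$ has norm at most
$\lambda_1 (\lambda_2 - 1) + (\lambda_1 - 1) = \lambda_1\lambda_2 - 1$.

\begin{lemma} \label{conc}
Given $k \in \mathbb N$ and $\epsilon, \eta > 0$, the following holds for all
sufficiently large $n$. Let $G : \Omega(n,\epsilon) \to M_k$ be a uniform limit
of polynomials, with $\re G$ strictly positive at every point, and put
$G_0 = \int_S G(z, \bar z) \, d\mu(z)$. Then
$$\int_S \Theta\big(G_0, G(z, \bar z)\big)^3 \, d\mu(z) \le 1 + \eta .$$
\end{lemma}

\begin{proof}
Multiplying $G$ on both sides by $(\re G_0)^{-1/2}$, we may assume that
$\re G_0 = 1$. A great circle of $S$ has the form
$\alpha(s) = z \cos s + v \sin s$, where $z, v \in S$ and
$\re \langle z, v \rangle = 0$. Let the parameter be complex, and put
$\beta(\zeta) = \overline{\alpha(\bar\zeta)}$. Then
$\beta(\zeta) \cdot \alpha(\zeta) = 1$. Also
$$\alpha(\zeta) = e^{i\zeta} \, \frac{z - iv}{2}
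+ e^{-i\zeta} \, \frac{z + iv}{2},$$
and the vectors $(z \mp iv)/2$ are orthogonal, with squared norms adding to $1$.
Hence $(\alpha(\zeta), \beta(\zeta)) \in \Omega$ whenever
$|\im \zeta| \le \epsilon$.

Fix a unit vector $\xi \in \mathbb C^k$, and put
$g(z) = \langle G(z, \bar z)\xi, \xi \rangle$ for $z \in S$. We have just seen
that $g \circ \alpha$ extends holomorphically to the strip
$|\im \zeta| < \epsilon$, with positive real part. By the Schwarz lemma for the
half plane,
$$|(g \circ \alpha)'(s)| \le \frac{2}{\epsilon} \re g(\alpha(s))
\qquad (s \in \mathbb R).$$
So $\log \re g$ is $2/\epsilon$-Lipschitz for the geodesic distance. The mean of
$\re g$ is $1$ and the diameter of $S$ is $\pi$, so $K^{-1} \le \re g \le K$,
where $K = e^{2\pi/\epsilon}$. It follows that $g$ is $2K/\epsilon$-Lipschitz.

The first nonzero eigenvalue of the Laplacian on $S$ is $2n - 1$. Hence a real
$L$-Lipschitz function on $S$ has variance at most $L^2/(2n-1)$. We apply this to
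$\re g$ and $\im g$, and polarize in $\xi$. The conclusion is that
$\tau(z) = \|G(z, \bar z) - G_0\|$ satisfies
$$\tau \le C \quad \mbox{and} \quad \int_S \tau^2 \, d\mu \le C/n ,$$
with $C$ depending only on $k$ and $\epsilon$.

Finally, at the points $(z, \bar z)$ we have $\re G \ge K^{-1}$. So
$(\re G)^{-1} = 1 + (\re G)^{-1}(1 - \re G)$ has norm at most $1 + K\tau$ there.
Therefore $\Theta(G_0, G(z, \bar z)) \le 1 + K\tau(z)$, and the integral in the
statement is at most $1 + C' n^{-1/2}$, with $C'$ depending only on $k$ and
$\epsilon$.
\end{proof}

\section{Contractive homomorphisms without representing maps.}

Let $X_0$ be a point and $A_0 = \mathbb C$. For $j \ge 0$ let
$(X_{j+1}, A_{j+1})$ be the extension of $(X_j, A_j)$ with data
$(h_j, n_j, 2^{-j})$, and write $E_j$ and $Y_j$ for the corresponding $E$ and
$Y$. The data are chosen as follows.
\begin{itemize}
\item[(i)] The integer $n_j$ is so large that Lemma \ref{conc} holds with
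$\epsilon = \eta = 2^{-j}$ for every $k \le j$.
\item[(ii)] As each $X_i$ is constructed, we fix a countable dense set of real
functions in $C(X_i)$ which contains $0$. Each member of each of these sets is to
occur as $h_j$ for infinitely many $j$. The usual diagonal enumeration achieves
this.
\end{itemize}
Let $X$ be the inverse limit of the spaces $X_j$, and let $A$ be the closure of
$\bigcup_j A_j$ in $C(X)$. Then $A$ is a uniform algebra on a compact metrizable
space, and $\mathfrak M(A)$ is the inverse limit of the spaces
$\mathfrak M(A_j)$.

This algebra is logrigged. Indeed let $w = e^{2h}$ be strictly positive in
$C(X)$. By (ii), some subsequence of $(h_j)$ converges uniformly to $h$. The
coordinates $a, b$ adjoined at the corresponding stages satisfy $b \cdot a = 1$.
By \eqref{mod} we also have $|a|^2 \to w$ and $|b|^2 \to w^{-1}$ uniformly.

\begin{proposition} \label{meas}
Given $k \in \mathbb N$ and $\eta > 0$, there is a probability measure $\nu$ on
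$\mathfrak M(A)$ with the following properties.
\begin{itemize}
\item[(1)] If $F \in \bigcup_N M_k(A_N)$ has strictly positive real part, and
$F^\circ = \int F \, d\nu$, then
$\int \Theta(F^\circ, F)^3 \, d\nu \le 1 + \eta$.
\item[(2)] For all sufficiently large $j$ with $h_j = 0$, the coordinates $a_i$
adjoined to $A_j$ satisfy $\int a_i \, d\nu = 0$ and
$\sum_i \int |a_i|^2 \, d\nu = 1$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $J \ge k$ with $\prod_{j \ge J} (1 + 2^{-j}) \le 1 + \eta$. Let $\nu_J$ be
the point mass at a character $\chi_0$ of $A_J$. Suppose that a probability
measure $\nu_j$ on $\mathfrak M(A_j)$ has been defined. Since
$Y_j \to \mathfrak M(A_j)$ is a continuous surjection of compact spaces, $\nu_j$
lifts to a probability measure $\tilde\nu_j$ on $Y_j$. Let $\nu_{j+1}$ be the
image of $\tilde\nu_j \times \mu$ under the map
$$(\chi, r, z) \mapsto [\chi, r, z, \bar z] \in \mathfrak M(A_{j+1}) .$$
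Restriction to $A_j$ carries $\nu_{j+1}$ to $\nu_j$. So there is a probability
measure $\nu$ on $\mathfrak M(A)$ with marginals $\nu_j$ for $j \ge J$. If
$j \ge J$ and $h_j = 0$, then $r = 0$ on $Y_j$, and so the tuple $a$ has
distribution $\mu$. This proves (2).

Let $F \in M_k(A_N)$ be as in (1), where we may take $N > J$. Put $F_N = F$, and
$F_j = E_j F_{j+1}$ for $J \le j < N$. By Lemma \ref{ext}, $F_j \in M_k(A_j)$.
The real part of $F_j$ is strictly positive on $X_j$, since $E_j$ is an average.
It is then strictly positive on $\mathfrak M(A_j)$ too, since characters have
representing measures.

Fix $(\chi, r) \in Y_j$. The function
$G(\alpha, \beta) = F_{j+1}([\chi, r, \alpha, \beta])$ satisfies the hypotheses
of Lemma \ref{conc}, and $G_0 = F_j(\chi)$ by \eqref{mean}. This shows first that
$\int F_{j+1} \, d\nu = \int F_j \, d\nu$, so that $F^\circ = F_J(\chi_0)$.
Thus $F_J = F^\circ$ almost everywhere. Secondly, by (i) and Fubini's theorem it
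shows that
$$\int \varphi \; \Theta(F_j, F_{j+1})^3 \, d\nu
\le (1 + 2^{-j}) \int \varphi \, d\nu$$
for every continuous $\varphi \ge 0$ on $\mathfrak M(A_j)$. Using \eqref{sub},
and then this inequality for $j = N-1, \dots, J$ in turn, we get
\[
\int \Theta(F^\circ, F)^3 \, d\nu
\le \int \prod_{j=J}^{N-1} \Theta(F_j, F_{j+1})^3 \, d\nu \le 1 + \eta .
\qedhere
\]
\end{proof}

{\bf Remark:} For small $\eta$, property (1) says that every function in the unit
ball of $A$ is nearly constant in $L^2(\nu)$. So integration against $\nu$ is
almost multiplicative, although by (2) it is far from any character. Uniform
algebras carrying such functionals were first constructed by Sidney \cite{Sid}.

\begin{theorem} \label{ex}
The uniform algebra $A$ constructed above is logrigged in $C(X)$, and has the
following properties.
\begin{itemize}
\item[(1)] For each $k \in \mathbb N$ and $R > 0$ there is a $k$-contractive
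homomorphism $\rho : A \to B(H)$ with $\|\rho\|_{cb} = (1 + R)^{1/2}$.
\item[(2)] For each $k \in \mathbb N$ there is a $k$-contractive homomorphism of
$A$, on a separable Hilbert space, which is not completely bounded.
\item[(3)] None of these homomorphisms has a representing map.
\item[(4)] $A$ is not logmodular.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\nu$ from Proposition \ref{meas}, with $\eta = 4/R$. Let $H$ be $L^2(\nu)$
with the equivalent Hilbert space norm
$$\|\xi\|_H^2 = \int |\xi|^2 \, d\nu + R \, \Big| \int \xi \, d\nu \Big|^2 ,$$
and let $\rho(f)$ be multiplication by $f$. Multiplication is completely
contractive for the usual norm of $L^2(\nu)$, so
$\|\rho\|_{cb} \le (1+R)^{1/2}$.

For the reverse inequality take a large $j$ with $h_j = 0$, and let $a, b$ be the
coordinates adjoined to $A_j$. By Proposition \ref{meas} (2),
$(a_1, \dots, a_{n_j})$ is a unit vector in $H^{n_j}$. The row
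$[\rho(b_1) \; \cdots \; \rho(b_{n_j})]$ sends it to the constant function $1$,
whose norm in $H$ is $(1+R)^{1/2}$. By \eqref{mod} the row $b$ has norm at most
$\exp(2^{-j})$. Letting $j \to \infty$ gives $\|\rho\|_{cb} \ge (1+R)^{1/2}$.

We next show that $\rho$ is $k$-contractive. Write $\rho_k$ for the induced map
on $M_k(A)$. Let $F \in M_k(A_N)$ have strictly positive real part. We claim that
$\re \rho_k(F) \ge 0$. Regard $\xi \in H^k$ as a $\mathbb C^k$-valued function,
and put
$$c = \int \xi \, d\nu, \qquad p = \re F^\circ, \qquad
u = \Big( \int \langle (\re F) \xi, \xi \rangle \, d\nu \Big)^{1/2}, \qquad
v = |p^{1/2} c| .$$
By the definition of the inner product,
$$\re \langle \rho_k(F)\xi, \xi \rangle_{H^k}
= u^2 + R v^2 + R \re \int \langle (F - F^\circ)\xi, c \rangle \, d\nu .$$
Let $\lambda$ be the function $\Theta(F^\circ, F)$. Pointwise we have
$$|\langle (F - F^\circ)\xi, c \rangle| \le (\lambda - 1) \, |p^{1/2}\xi| \, v
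\le (\lambda - 1) \lambda^{1/2} \, |(\re F)^{1/2}\xi| \, v .$$
Since $\lambda \ge 1$, we have $\lambda(\lambda - 1)^2 \le \lambda^3 - 1$, and
the integral of the latter is at most $\eta$. So the Cauchy--Schwarz inequality
gives
$$\re \langle \rho_k(F)\xi, \xi \rangle_{H^k}
\ge u^2 + R v^2 - R \eta^{1/2} u v = (u - R^{1/2} v)^2 \ge 0 ,$$
as claimed. Now let $G \in M_k(A_N)$ with $\|G\| < 1$. The claim applies to
$F = (1 + G)(1 - G)^{-1}$, and with $T = \rho_k(G)$ we obtain
$$1 - T^*T = (1 - T)^* \big( \re \rho_k(F) \big) (1 - T) \ge 0 .$$
Such $G$ are dense in the unit ball of $M_k(A)$, and (1) follows.

For (2) take the direct sum of these homomorphisms over $R \in \mathbb N$. A
representing map on $C(X)$ would be completely positive, and hence completely
contractive, which proves (3). Finally (4) follows from (3) and Theorem
\ref{main}, or from the case $k = 2$ of (1) and the theorem of Foia\c{s} and
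Suciu.
\end{proof}

Two problems remain, both for noncommutative $B$. The first is the question of
Paulsen and Raghupathi \cite{PR}: is every contractive homomorphism of a
logmodular algebra completely contractive? By Theorem \ref{main} and Corollary
\ref{auto} this is now a question about one explicit map. It asks whether the map
$\Phi$ computed in Proposition \ref{tri} is completely positive. We do not even
know whether $\Phi$ always satisfies \eqref{schwarz}. Theorem \ref{ex} shows that
a proof of either statement would have to use more than the logrigged condition.

The second problem is whether a homomorphism of a logrigged algebra can have two
different representing maps. By Theorem \ref{bl}, at least one of them would fail
to be completely positive.

\end{document}
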